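\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{All exact solutions from the argument by Lenz and Sommerfeld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lenz-Sommerfeld argument builds a line element from the velocity of freely falling frames, and is known to give the Schwarzschild and de Sitter solutions. We find every velocity field for which it is exact, in any spacetime dimension $\geq4$, in vacuum or with a perfect fluid of arbitrary pressure falling with the frames. No symmetry, stationarity or asymptotic condition is assumed. The flow is always Newtonian and irrotational, and it belongs locally to one of four explicit families.
\end{abstract}

\maketitle

\section{General comments on free fall}

An observer in a falling elevator uses the rods and clocks of special relativity. Lenz proposed to compare them with those of an observer at rest, taking the speed of the elevator from Newtonian gravity. This gives the Schwarzschild line element \cite{So}. Cuzinatto, Pimentel and Pompeia obtained the de Sitter line element in the same way, and suggested a rotating source as the next case \cite{CPP}. The reasoning is heuristic and has been criticized \cite{Ri,Gr}. It is therefore natural to ask precisely when it gives an exact solution.

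Let us fill Euclidean $n$-space, $n\geq3$, with elevators moving with an arbitrary smooth velocity $v(t,x)$. The time $t$ is read on their clocks, and the speed of light and $8\pi G$ are set to one. The interval they measure is
\begin{equation}
g=-dt^2+|dx-v\,dt|^2 .\label{g}
\end{equation}
Where $|v|<1$ we may put $\gamma^{-2}=1-|v|^2$ and write
\[
g=-\gamma^{-2}\left(dt+\gamma^2v\cdot dx\right)^2+|dx|^2+\gamma^2(v\cdot dx)^2 .
\]
These are Lenz's rules: times and longitudinal lengths are changed by $\gamma$, and transverse lengths are not. For a stationary radial $v$ the first bracket is an exact differential, and one recovers the line element of Refs.~\cite{So,CPP}. Equation (\ref{g}) is the Painlev\'e-Gullstrand version of the argument, studied by Nurowski, Schucking and Trautman \cite{NST} and by Visser \cite{Vi,VL}.

We allow the elevators to carry matter. With $U=\partial_t+v\cdot\nabla$, Einstein's equations read
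\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=(\varepsilon+\Pi)U_\mu U_\nu+\Pi g_{\mu\nu}.\label{E}
\end{equation}
No equation of state or sign is imposed on $\varepsilon$ and $\Pi$. Vacuum with a cosmological constant is the case $\varepsilon=-\Pi=\Lambda$. Since $U$ is geodesic, the conservation law makes $\Pi$ locally a function of $t$ alone.

The closest earlier result is due to Sopuerta \cite{Sop}; see also Bona and Palou \cite{BP}. For $n=3$ and dust, the solutions are the Bianchi I models and two subfamilies of the Szekeres models \cite{Sz}. Sopuerta proposed fluids with pressure as a further problem. Other studies of flat slices in four dimensions include Refs.~\cite{BEO,Wo}. Mars classified four-dimensional vacuum solutions with curved slices, assuming that the magnetic Weyl tensor vanishes \cite{Ma}. Here we solve the problem for every pressure and every $n\geq3$, with no assumption on the Weyl tensor.

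Below, $\varphi>0$ and $\chi$ denote solutions of the linear equation
\begin{equation}
\ddot\varphi=\kappa(t)\,\varphi,\qquad\kappa=-\frac{n\,\Pi}{2(n-1)} ,\label{Hill}
\end{equation}
and $X$ is the position of an elevator as a function of $t$ and its labels.

\medskip\noindent\textbf{Theorem.} \emph{Suppose that (\ref{g}) satisfies (\ref{E}). Near every point, after a time-dependent rotation of the axes, $v$ is a gradient and obeys Newton's equations}
\begin{equation}
\partial_tv+v\cdot\nabla v=-\nabla\Phi,\qquad\Delta\Phi=\frac{(n-2)\varepsilon+n\Pi}{n-1}.\label{Newton}
\end{equation}
\emph{Near every point of an open dense set, up to a time-dependent rigid motion, the flow is one of the following.}
\begin{itemize}
\item[(a)] \emph{Homogeneous: $X^i=\varphi^{p_i}\chi^{2/n-p_i}y^i$, with $\chi>0$ and constants obeying $\sum p_i=\sum p_i^2=1$.}
\item[(b)] \emph{Planar: $X=\varphi^{2/n}\left[y+(\chi/\varphi)\nabla\psi(y)\right]$, where the Hessian of $\psi$ has rank at most one.}
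\item[(c)] \emph{Spherical: $X=X_0(t,z)+r(t,z)\,\hat r$ with $\hat r\in S^{n-1}$. Here $r=\varphi(t,z)^{2/n}$, each $\varphi(\cdot,z)$ solves (\ref{Hill}), and $\partial_zX_0=r\,w(z)$ for some vector function $w$.}
\item[(d)] \emph{Cylindrical: $X=\varphi^{2/n}\left(|\chi/\varphi-z|^{2/(m+1)}\,\hat r,\;y\right)$ with $\hat r\in S^m$, $y\in\mathbb R^{n-m-1}$, $2\leq m\leq n-2$, and $\varphi,\chi$ independent.}
\end{itemize}
\emph{Conversely, each of these flows solves (\ref{E}) wherever $X$ is a smooth, locally invertible function of the labels.}

\medskip\noindent\textbf{Corollary.} \emph{In vacuum, near every point of an open dense set, either $g$ is flat, or it is a Kasner or de Sitter metric of type (a), or, up to a time-dependent rigid motion,}
\begin{equation}
v=\pm\sqrt{\frac{\mu}{r^{n-2}}+\frac{2\Lambda r^2}{n(n-1)}}\;\hat r
\qquad\text{or}\qquad
v=\pm\sqrt{\frac{\mu}{r^{m-1}}}\;\hat r\quad(\Lambda=0),\label{vac}
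\end{equation}
\emph{with $\mu$ constant. In the first formula $r$ is the distance from a point, and $g$ is the Schwarzschild-Tangherlini-(anti-)de Sitter metric. In the second $r$ is the distance from an $(n-m-1)$-plane, $2\leq m\leq n-2$, and $g$ is a black brane.}

\medskip
In Section \ref{S2} we integrate the equations along each trajectory. Section \ref{S3} finds the exponents that an inhomogeneous flow can have, and Section \ref{S4} shows that no such flow rotates. The line elements are obtained in Section \ref{S5}.

\section{The argument by Lenz and the Kasner exponents}\label{S2}

In comoving coordinates $y$ we have $g=-dt^2+h_t$, with every $h_t$ flat. The expansion tensor $K=\frac12h^{-1}\dot h$ has Cartesian components $\frac12(\partial_iv_j+\partial_jv_i)$. With $\theta=\operatorname{tr}K$, Eq.~(\ref{E}) is equivalent to
\begin{equation}
\theta^2-|K|^2=2\varepsilon,\qquad\operatorname{div}K=d\theta,\qquad\dot K+\theta K=\frac{\varepsilon-\Pi}{n-1}\,I .\label{ADM}
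\end{equation}
The second equation says $\Delta v=\nabla\theta$. Taking its symmetrized gradient,
\begin{equation}
\Delta K=\nabla\nabla\theta .\label{lap}
\end{equation}

The shear $\sigma=K-\theta I/n$ obeys $\dot\sigma=-\theta\sigma$. If it vanishes on an open set, then $d\theta=0$ there, and we have family (a) with $\varphi=\chi$. Suppose from now on that $\sigma\neq0$, and define
\[
\Sigma=\sqrt{\tfrac{n}{n-1}}\,|\sigma|,\qquad P=\frac{\sigma}{\Sigma}+\frac In,\qquad f_\pm=\frac{\theta\pm\Sigma}{2}.
\]
The tensor $P$ is independent of time. Its eigenvalues $p_i(y)$ obey $\sum p_i=\sum p_i^2=1$, and so do the numbers $q_i=2/n-p_i$. The eigenvalues of $K$ are $p_if_++q_if_-$. Equations (\ref{ADM}) and $\dot\Sigma=-\theta\Sigma$ give
\begin{equation}
\varepsilon=\frac{2(n-1)}{n}f_+f_-,\qquad\dot f_\pm+f_\pm^2=\kappa .\label{Ric}
\end{equation}
Thus $f_\pm=\dot\varphi_\pm/\varphi_\pm$, where $\varphi_\pm(\cdot,y)>0$ solve (\ref{Hill}). This linearization is familiar from Szafron's models \cite{Sf}. On the open dense set where the multiplicities of the $p_i$ are locally constant,
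\begin{equation}
h_t=\sum_i\left(\varphi_+^{p_i}\varphi_-^{q_i}\,\vartheta^i\right)^2,\label{ht}
\end{equation}
with a smooth coframe $\vartheta^i$ independent of time.

The pressure can now be removed from the problem. Near a given point, choose a positive solution $\varphi_0(t)$ of (\ref{Hill}) with $f_-<\dot\varphi_0/\varphi_0<f_+$, and define a new time by $\dot s=\varphi_0^{-2}$. The ratios $\varphi_\pm/\varphi_0$ are affine in $s$, one increasing and one decreasing. After rescaling the coframe, $h_t=\varphi_0^{4/n}h_s$, where
\begin{equation}
h_s=\sum_i(a_i\vartheta^i)^2,\qquad a_i=\tau^{p_i}\eta^{q_i},\qquad\tau=s-b(y),\quad\eta=c(y)-s .\label{hs}
\end{equation}
The metrics $h_s$ are flat and have the same connection as $h_t$. Their expansion tensor differs from the old one by a factor and a multiple of $I$, both constant on each slice. Hence it also satisfies $\operatorname{div}K=d\theta$ and (\ref{lap}). Until Section \ref{S5}, $K$ will mean this new tensor. Its eigenvalues are
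\[
H_i=\frac{p_i}{\tau}-\frac{q_i}{\eta}.
\]

At fixed $y$, flatness and these two equations are real-analytic identities in $s$. They therefore hold on the whole interval $b<s<c$, however short the original one was. The reflection $s\to-s$ exchanges the roles of $(b,p_i)$ and $(-c,q_i)$.

Let $E_i$ be dual to $\vartheta^i$, with $[E_i,E_j]=\sum_k\lambda_{ijk}E_k$, and let $e_i=E_i/a_i$. Spatial derivatives are taken at fixed $s$, and sums are written explicitly. Put $C_{ijk}=\langle[e_i,e_j],e_k\rangle$ and $\Gamma_{kij}=\langle\nabla_{e_k}e_i,e_j\rangle$. Koszul's formula gives
\begin{gather}
\Gamma_{kij}=\hat\Gamma_{kij}+\delta_{kj}\,e_i\ln a_j-\delta_{ki}\,e_j\ln a_i,\label{Gam}\\
\hat\Gamma_{kij}=\tfrac12(\hat C_{kij}-\hat C_{ijk}+\hat C_{jki}),\qquad\hat C_{ijk}=\lambda_{ijk}\frac{a_k}{a_ia_j}.\nonumber
\end{gather}
In particular $\hat\Gamma_{iij}=-\lambda_{iji}/a_j$, and $C_{ijk}=\hat C_{ijk}$ for distinct indices. We also have
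\begin{equation}
\nabla_kK_{ij}=\delta_{ij}\,e_kH_i+(H_i-H_j)\Gamma_{kij}.\label{dK}
\end{equation}
The constraint $\operatorname{div}K=d\theta$ and the diagonal part of (\ref{lap}) become
\begin{align}
e_i(\theta-H_i)&=\sum_j(H_j-H_i)\Gamma_{jji},\label{mom}\\
\Delta H_i-\theta_{;ii}&=2\sum_{j,k}(H_i-H_j)\Gamma_{kij}^2 ,\label{key}
\end{align}
where $f_{;ii}=e_ie_if-\sum_l\Gamma_{iil}\,e_lf$. Multiplying (\ref{key}) by $p_i$ and summing, we get a sum of squares:
\begin{equation}
\sum_ip_i(\Delta H_i-\theta_{;ii})=\left(\frac1\tau+\frac1\eta\right)\sum_{i,j,k}(p_i-p_j)^2\,\Gamma_{kij}^2 .\label{sq}
\end{equation}
Finally, the sectional curvature of the plane $(e_1,e_j)$ vanishes:
\begin{align}
0={}&e_1\Gamma_{jj1}+e_j\Gamma_{11j}-\Gamma_{jj1}^2-\Gamma_{11j}^2-\sum_{k\neq1,j}\Gamma_{11k}\Gamma_{jjk}\nonumber\\
&+\frac14\sum_{k\neq1,j}\left[(C_{jk1}-C_{k1j})^2+2C_{1jk}(C_{jk1}+C_{k1j})-3C_{1jk}^2\right].\label{sec}
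\end{align}
The sum of these equations over $j\neq1$ is
\begin{equation}
0=\sum_{j\neq1}\left(e_1\Gamma_{jj1}+e_j\Gamma_{11j}-\Gamma_{11j}^2\right)-\sum_{j,k\neq1}\left(\Gamma_{11k}\Gamma_{jjk}+\Gamma_{jk1}\Gamma_{kj1}\right).\label{ray}
\end{equation}

As a first consequence, \emph{the exponents are locally constant}. Put $u=\tau/\eta$, so that $a_i=\eta^{2/n}u^{p_i}$. At fixed $y$, both $1/\tau$ and $1/\eta$ are Laurent polynomials in $u$. After multiplication by $\eta^{4/n}$, each side of (\ref{sq}) is therefore a finite combination of the linearly independent functions $u^\alpha(\ln u)^l$. Logarithms enter only through the term $(e_jp_i)\ln u$ of $e_j\ln a_i$, so the left side is at most linear in $\ln u$. The coefficient of $(\ln u)^2$ on the right must vanish:
\[
\sum_{i,j}(p_i-p_j)^2(e_jp_i)^2=0 .
\]
Hence $e_jp_i=0$ whenever $p_i\neq p_j$. Differentiating $\sum p_i=1$ along $e_j$ then gives $e_jp_j=0$ as well.

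If $b$ and $c$ are both constant, the left side of (\ref{sq}) is zero, and (\ref{dK}) gives $\nabla K=0$. It remains to study the inhomogeneous flows.

\section{The allowed exponents via the singular limit}\label{S3}

Suppose that $db\neq0$. On an open dense set, the component of $db$ in each eigenspace of $P$ is locally either identically zero or nowhere zero. We may then choose the frame so that $E_jb\equiv0$ for all but at most one $j$ in each eigenspace. Among the indices with $E_jb\neq0$, call $1$ the one with the largest exponent, and take $E_1b>0$. We shall show that
\begin{equation}
p_1=\rho-1,\qquad p_j\in\{0,\rho\}\quad(j\neq1),\qquad\rho=\frac{2}{m+1},\label{spec}
\end{equation}
where $m$ is the number of indices $j\neq1$ with $p_j=\rho$.

We let $\tau\to0$ at fixed $y$. Put
\[
T_j=e_jb,\qquad\ell=\tau/T_1 .
\]
Then $\ell$ is of order $\tau^{1+p_1}$, and $T_j/T_1\to0$ for $j\neq1$. Every quantity below is a finite sum of powers of $\tau$ times functions of $(\tau,y)$ that are smooth up to $\tau=0$. Such a quantity has a limit whenever it is bounded.

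For $i\neq j$, Eq.~(\ref{Gam}) gives
\begin{equation}
\Gamma_{iij}=p_iT_j/\tau+O(\tau^{-p_j}).\label{Giij}
\end{equation}
With $p_*=\max p_i$, it follows that
\begin{align*}
(1/\tau)_{;ii}&=\tau^{-3}\Big[2(1+p_i)T_i^2-p_i\sum_lT_l^2\Big]+O(T_1^2/\tau^2),\\
(1/\eta)_{;ii}&=O(\tau^{-2p_*})+O(T_1^2/\tau).
\end{align*}
The second line is $o(T_1^2/\tau^3)$, because $\sum p_i^2=1$ implies $p_*-p_1\leq\sqrt2<3/2$. By (\ref{sq}), $\ell\Gamma_{kij}$ is thus bounded whenever $p_i\neq p_j$. Denote limits of $\ell\Gamma$ by $\bar\Gamma$. Multiplying (\ref{key}) by $\tau\ell^2/2$, we find
\begin{equation}
\sum_k\sum_{j:\,p_j\neq p_i}(p_i-p_j)\,\bar\Gamma_{kij}^2=(1+p_1)(p_i-\delta_{i1}).\label{star}
\end{equation}

Equation (\ref{Giij}) gives $\bar\Gamma_{jj1}=p_j$ for $j\neq1$. If $p_*>p_1$, take $i$ with $p_i=p_*$. All terms on the left of (\ref{star}) are then nonnegative. Keeping only $j=1$ and $k\in\{1,i\}$,
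\[
(p_*-p_1)\,\bar\Gamma_{11i}^2\leq p_*(1+p_*)(1+p_1-p_*).
\]
Since $p_*>0$, this shows that $p_*\leq1+p_1$, and that $\bar\Gamma_{11i}=0$ if equality holds. For $p_j<1+p_1$, the limit $\bar\Gamma_{11j}$ vanishes by (\ref{Giij}). In all cases, therefore,
\begin{equation}
p_j\leq1+p_1,\qquad\bar\Gamma_{11j}=0\qquad\text{for every }j.\label{bound}
\end{equation}

Now every $\ell C_{ijk}$ is bounded. For repeated indices this follows from (\ref{Giij}) and (\ref{bound}). For distinct indices with $p_k\notin\{p_i,p_j\}$ it follows from $C_{ijk}=\Gamma_{ijk}-\Gamma_{jik}$. If instead $p_k=p_i$, say, then $C_{ijk}=\lambda_{ijk}/a_j$, and (\ref{bound}) applies.

We next take the limit of (\ref{sec}). In the coordinates $(\tau,y)$,
\[
\ell e_j=(\ell/a_j)E_j-(T_j/T_1)\,\tau\partial_\tau ,
\]
and both coefficients are bounded. Hence $\ell e_jF\to0$ whenever $F$ tends to a constant. Also, $e_j\ell$ and $\ell e_j\ln T_1$ are bounded, and $e_1\ell\to-(1+p_1)$. Writing $\ell^2e_j\Gamma=\ell e_j(\ell\Gamma)-(e_j\ell)\ell\Gamma$, we obtain
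\[
\ell^2e_1\Gamma_{jj1}\to(1+p_1)p_j,\qquad\ell^2e_j\Gamma_{11j}\to0\qquad(j\neq1).
\]
Let $1,j,k$ be distinct. Multiply the identity $\sum_lC_{jkl}T_l=e_jT_k-e_kT_j$ by $\ell/T_1$. Since $T_l/T_1\to0$ for $l\neq1$, the result is $\ell C_{jk1}\to0$. Furthermore, $\ell C_{1jk}$ is a multiple of $\tau^{1+p_k-p_j}$ to leading order. Its limit $N_{jk}$ can be nonzero only if $p_j=p_k+1$, so $N_{jk}N_{kj}=0$. Thus $\ell^2$ times (\ref{sec}) tends to
\begin{equation}
p_j(1+p_1-p_j)+\frac14\sum_{k\neq1,j}\left(N_{kj}^2-3N_{jk}^2\right)=0 .\label{lim}
\end{equation}

Sum this over $j\neq1$. The first terms add up to $(1+p_1)(1-p_1)-(1-p_1^2)=0$, leaving $-\frac12\sum N_{jk}^2=0$. Hence $N=0$, and (\ref{lim}) says that $p_j$ is $0$ or $\rho=1+p_1$. The condition $\sum p_i=1$ fixes $\rho$, which proves (\ref{spec}).

If $dc\neq0$ too, the $q_i$ also have the form (\ref{spec}), possibly with another $m$ and another exceptional index. As $n\geq3$, some index $j$ is exceptional for neither. Each of $p_j,q_j$ is then zero or at least $2/n$, while $p_j+q_j=2/n$. After a reflection if necessary, $p_j=2/n$, so $m=n-1$.

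If only one of $b,c$ varies, we may take it to be $b$. For $m\leq1$ the exponents are $(1,0,\dots,0)$ in some order. A reflection turns them into those of $m=n-1$, with $b$ constant.

For $m\geq2$, the exponent $p_1$ is simple and is the smallest one. By the choice of the index $1$, this forces $E_jb=0$ for $j\neq1$. Only two inhomogeneous cases are left:
\begin{itemize}
\item[(I)] $p_1=\rho-1$ and $p_2=\dots=p_n=\rho=2/n$, with $E_jb=0$ for $j\neq1$;
\item[(II)] Eq.~(\ref{spec}) holds with $2\leq m\leq n-2$, $c$ is constant, $E_1b>0$, and $E_jb=0$ for $j\neq1$.
\end{itemize}

\section{The absence of rotation}\label{S4}

We now prove that $\nabla_kK_{ij}$ is totally symmetric in both cases. The indices $A,B,C$ will label the exponent $\rho$, and $Y,Z$ the exponent $0$.

\subsection{Case (I)}

Here $a_A=\tau^\rho$ and $a_1=\tau^{\rho-1}\eta$. By (\ref{Gam}),
\[
\Gamma_{AB1}=L\,\delta_{AB}+S_{AB}/a_1+W_{AB}\,a_1/a_A^2 ,
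\]
where $S$ is symmetric and traceless, $W$ is antisymmetric, and neither depends on $s$. Since $e_AH_B=0$, the constraint (\ref{mom}) reads
\begin{equation}
(H_A-H_1)L=e_1H_A,\qquad(H_1-H_A)\Gamma_{11A}=e_AH_1 .\label{cod}
\end{equation}
Explicitly,
\[
L=\frac{\rho\,E_1b}{(c-b)\,\tau^\rho},\qquad\Gamma_{11A}=-\left(\frac1\eta-\frac1{c-b}\right)e_Ac .
\]
Equation (\ref{ray}) becomes
\[
(n-1)(e_1L-L^2)+\sum_A\left(e_A\Gamma_{11A}-\Gamma_{11A}^2\right)-\sum_{A,B}\Gamma_{11B}\Gamma_{AAB}=\frac{|S|^2}{a_1^2}-\frac{|W|^2a_1^2}{a_A^4}.
\]

Let $\eta\to0$. The double poles of $e_A\Gamma_{11A}$ and $\Gamma_{11A}^2$ cancel, so the left side is $O(1/\eta)$. Hence $S=0$.

If $db\neq0$, then $\vartheta^1$ is proportional to $db$, so $\lambda_{AB1}=0$ and $W=0$. If $b$ is constant, then $L=0$, and we let $\tau\to0$. The left side is $O(\tau^{1-2\rho})$, whereas $a_1^2/a_A^4$ is of order $\tau^{-2-2\rho}$. Again $W=0$.

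Thus $\Gamma_{AB1}=L\delta_{AB}$. In view of (\ref{dK}), Eqs.~(\ref{cod}) now say exactly that $\nabla K$ is totally symmetric.

\subsection{Case (II)}

Since $c$ is constant, $\varphi_-$ may be taken to depend on $t$ alone. We redo the reduction (\ref{hs}) with $\varphi_0=\varphi_-$. Then
\[
a_i=\tau^{p_i},\qquad H_i=p_i/\tau,\qquad0<\tau<\infty ,
\]
and the new $b$ is a function of the old one. Equations (\ref{Gam})--(\ref{ray}) hold with the term $1/\eta$ deleted. Put $\beta=\rho E_1b>0$. As $\vartheta^1$ is proportional to $db$, we have $\lambda_{jk1}=0$ for $j,k\neq1$. Our aim is to show that
\begin{equation}
\hat\Gamma_{kij}=0\quad\text{whenever }p_i\neq p_j,\qquad E_1\beta=0 .\label{goal}
\end{equation}

We have $\Gamma=\hat\Gamma$, except that $\Gamma_{jj1}=-\Gamma_{j1j}=\hat\Gamma_{jj1}+p_jT_1/\tau$ for $j\neq1$. Also,
\[
\theta_{;11}=\frac{(2+p_1)T_1^2}{\tau^3}+\frac{E_1\beta}{\rho\,a_1^2\tau^2},\qquad
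\theta_{;jj}=-\frac{p_jT_1^2}{\tau^3}-\frac{\hat\Gamma_{jj1}T_1}{\tau^2}.
\]
When these are substituted in (\ref{key}), the terms in $T_1^2$ cancel by (\ref{spec}). What remains is
\begin{equation}
\sum_{j,k}(p_i-p_j)\,\hat\Gamma_{kij}^2=F_i(y)\,\tau^{1-2\rho},\label{F}
\end{equation}
where $F_i$ is $(p_i-\delta_{i1})E_1\beta/(2\rho)$ plus a linear combination of the $\beta\lambda_{j1j}$.

Multiply (\ref{F}) by $p_i$ and sum. Each $\hat\Gamma_{kij}$ with $p_i\neq p_j$ is a finite sum of powers of $\tau$, and we see that it is bounded by a multiple of $\tau^{1/2-\rho}$ on all of $(0,\infty)$. Hence it is a multiple of $\tau^{1/2-\rho}$. In particular, $\hat\Gamma_{jj1}=-\lambda_{j1j}\tau^{1-\rho}$ vanishes, and $F_i=(p_i-\delta_{i1})E_1\beta/(2\rho)$.

By (\ref{Gam}), the exponents of $\tau$ that can occur in $\hat\Gamma_{k1j}$ are
\[
-\rho,\quad0,\quad1-\rho,\quad1,\quad1-2\rho .
\]
None of them equals $1/2-\rho$ unless $\rho=1/2$. So for $m\neq3$ all $\hat\Gamma_{k1j}$ vanish. Equation (\ref{F}) with $i=1$ then gives $E_1\beta=0$. All $F_i$ vanish, and the sum of squares yields (\ref{goal}).

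The value $m=3$ needs a separate argument. Now $(p_1,p_A,p_Z)=(-\frac12,\frac12,0)$, and the $\hat\Gamma_{kij}$ with $p_i\neq p_j$ must be independent of $\tau$. By (\ref{Gam}), the only ones that can survive are
\[
\hat\Gamma_{11Z}=\alpha_Z,\qquad\hat\Gamma_{ABZ}=S_{ABZ}=S_{BAZ},\qquad
\hat\Gamma_{1AZ}=-\hat\Gamma_{A1Z}=-\hat\Gamma_{Z1A}=\nu_{AZ},
\]
together with those related to them by $\hat\Gamma_{kij}=-\hat\Gamma_{kji}$. In this argument repeated capital indices are summed, and a dot denotes contraction over $Z$. The constraint (\ref{mom}) gives $S_{AAZ}=\alpha_Z$.

Put $\xi=\sqrt\tau$, so that $d\xi=-\beta\vartheta^1/\xi$. The connection forms $\omega_{ij}=\sum_k\Gamma_{kij}a_k\vartheta^k$ are
\begin{align*}
\omega_{A1}&=\beta\vartheta^A+\nu_{AZ}\vartheta^Z,\\
\omega_{1Z}&=\xi^{-1}\alpha_Z\vartheta^1-\xi\,\nu_{AZ}\vartheta^A,\\
\omega_{AZ}&=\xi^{-1}\nu_{AZ}\vartheta^1+\xi\,S_{ABZ}\vartheta^B .
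\end{align*}
The forms $\omega_{AB}$ and $\omega_{YZ}$ do not depend on $\xi$. Let $D$ be the covariant derivative they define on capital indices. The absence of torsion gives
\[
d\vartheta^1=\alpha_Z\vartheta^1\wedge\vartheta^Z,\qquad D\vartheta^A=S_{ABZ}\vartheta^B\wedge\vartheta^Z,\qquad D\vartheta^Z=-2\nu_{AZ}\vartheta^1\wedge\vartheta^A .
\]
Since $db=2\beta\vartheta^1$ is closed, $E_A\beta=0$ and $E_Z\beta=\beta\alpha_Z$.

Flatness requires
\[
D\omega_{A1}=\omega_{AZ}\wedge\omega_{Z1},\qquad D\omega_{1Z}=\omega_{1A}\wedge\omega_{AZ},\qquad D\omega_{AZ}=\omega_{A1}\wedge\omega_{1Z}
\]
at each order in $\xi$. From the first equation we take the order $\xi^2$, and the order $\xi^0$ evaluated on $(E_1,E_B)$. From the second we take the order $\xi^{-1}$ on $(E_B,E_1)$ and $(E_Y,E_1)$. From the third we take the order $\xi^{-1}$ on $(E_B,E_1)$. This gives, respectively,
\begin{align}
S_{AB}\cdot\nu_C&=S_{AC}\cdot\nu_B,&(E_1\beta)\,\delta_{AB}&=\alpha\cdot S_{AB}+3\nu_A\cdot\nu_B,\label{m1}\\
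D_B\alpha&=0,&D_Y\alpha_Z&=\alpha_Y\alpha_Z-\nu_{AY}\nu_{AZ},\label{m2}\\
D_B\nu_A&=\beta(\delta_{AB}\alpha-S_{AB}).\label{m3}
\end{align}

By (\ref{m3}) and the trace of the first equation in (\ref{m1}),
\[
E_B|\nu|^2=2\beta\,(\nu_B\cdot\alpha-\nu_A\cdot S_{AB})=0 .
\]
The trace of the second equation in (\ref{m1}) is $E_1\beta=|\nu|^2+|\alpha|^2/3$. With $D_B\alpha=0$ we get $E_BE_1\beta=0$, and therefore
\[
0=[E_1,E_B]\beta=2\beta\,\nu_B\cdot\alpha .
\]
Apply $D_B$ to $\nu_B\cdot\alpha=0$. The result is $2\beta|\alpha|^2=0$, so $\alpha=0$. Then (\ref{m2}) gives $\nu=0$, (\ref{m3}) gives $S=0$, and (\ref{m1}) gives $E_1\beta=0$. This proves (\ref{goal}) for $m=3$ as well.

By (\ref{goal}) and (\ref{dK}), the only nonzero components of $\nabla K$ are $\nabla_1K_{11}$ and
\[
\nabla_1K_{AB}=\nabla_AK_{B1}=\nabla_AK_{1B}=\rho\,T_1\tau^{-2}\delta_{AB}.
\]
So $\nabla K$ is totally symmetric.

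\section{The exact solutions via Lenz's argument}\label{S5}

We return to the physical $t$, $h_t$ and $K$. The tensor $\nabla K$ is totally symmetric on a dense set, and hence everywhere. In Cartesian coordinates,
\[
0=\partial_iK_{jk}-\partial_jK_{ik}=\tfrac12\,\partial_k(\partial_iv_j-\partial_jv_i).
\]
The vorticity is thus locally a function of time alone. A time-dependent rotation of the axes preserves the form (\ref{g}) and removes it. Then $v$ is a gradient, and so is its acceleration. The divergence of the acceleration is $\dot\theta+|K|^2$, and (\ref{ADM}) turns this into (\ref{Newton}).

In these axes $\partial_t\,dX=K\,dX$. The Euclidean unit eigenvectors $\mathbf e_i$ of $K$ therefore keep their directions along each trajectory, and
\begin{equation}
dX=\sum_i\varphi_+^{p_i}\varphi_-^{q_i}\,\vartheta^i\,\mathbf e_i(y).\label{dX}
\end{equation}
We integrate this in each case, omitting an additive function of time.

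If $\nabla K=0$, the $\mathbf e_i$ can be chosen constant and $\varphi_\pm$ independent of $y$. This is family (a).

In case (I) with $b$ constant, $\varphi_+=\varphi(t)$. Choose a reference time, a solution $\chi\not\equiv0$ that vanishes at that time, and the labels $y=\varphi^{-2/n}X$ at that time. Then (\ref{dX}) reads $d(\varphi^{-2/n}X)=[I+(\chi/\varphi)M(y)]\,dy$, with $M$ symmetric and of rank at most one. The form $M\,dy$ is closed, so $M$ is a Hessian. This is family (b).

In case (I) with $db\neq0$, the level sets of $z=b$ are umbilic hypersurfaces with curvature $\varphi_0^{-2/n}L\neq0$. Their dimension is at least two, so they are pieces of spheres. The formula for $L$ shows that the radius is $r=\varphi(t,z)^{2/n}$, with $\varphi(\cdot,z)$ a solution of (\ref{Hill}). The outer normal $\hat r=\pm\mathbf e_1$ is independent of time, and $X=X_0(t,z)+r\hat r$. Since $E_1X$ is parallel to $\hat r$, the part of $\partial_zX_0/r$ orthogonal to $\hat r$ equals $-E_1\hat r/E_1z$. It is thus independent of time for an open set of directions $\hat r$. Hence $\partial_zX_0/r=w(z)$, and we have family (c).

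In case (II), Eq.~(\ref{goal}) gives $\omega_{1Z}=\omega_{AZ}=0$, so the $\mathbf e_Z$ span a fixed subspace. It also gives $d\vartheta^1=0$, so $\beta$ is constant, and $d\mathbf e_1=-\beta\sum_A\vartheta^A\mathbf e_A$. Therefore
\[
d(\tau^\rho\mathbf e_1)=-\beta\Big(\tau^{\rho-1}\vartheta^1\mathbf e_1+\tau^\rho\sum_A\vartheta^A\mathbf e_A\Big).
\]
Comparing with (\ref{dX}), we find $X=\varphi_-^{2/n}(\tau^\rho\hat r/\beta,\;y)$, with $\hat r=-\mathbf e_1$. Now $s$ is the ratio of a second solution of (\ref{Hill}) to $\varphi_-$. Absorbing $\beta$ into $s$ and $b$, we have family (d).

For the converse, direct differentiation shows that each family has the form (\ref{dX}). The pairs $(\varphi_+,\varphi_-)$ are, in order and up to signs,
\begin{equation}
(\varphi,\chi),\qquad(\varphi,\;\varphi+\chi\Delta\psi),\qquad\left(\varphi,\;\tfrac2n\partial_z\varphi+\varphi\,w\cdot\hat r\right),\qquad(\chi-z\varphi,\;\varphi).\label{pairs}
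\end{equation}
The exponents are those of case (I) for (b) and (c), and those of case (II) for (d). All the functions in (\ref{pairs}) solve (\ref{Hill}). By (\ref{dX}) the matrix $\nabla v$ is symmetric, which implies the second equation in (\ref{ADM}). Its eigenvalues $H_i=p_if_++q_if_-$ obey
\[
\theta^2-\sum_iH_i^2=\frac{4(n-1)}{n}f_+f_-,\qquad\dot H_i+\theta H_i=\frac2n(\kappa+f_+f_-).
\]
These are the other two equations, with $\varepsilon$ given by (\ref{Ric}). The Theorem is proved.

In vacuum, $\kappa=n\Lambda/[2(n-1)]$ is constant. The bilinear form $Q(\varphi,\chi)=\dot\varphi\dot\chi-\kappa\varphi\chi$ is then conserved on solutions of (\ref{Hill}). By (\ref{Ric}), the condition $\varepsilon=\Lambda$ is
\[
Q(\varphi_+,\varphi_-)=0 .
\]
For family (a) this gives the Kasner metrics with cosmological constant, or de Sitter or flat space when the shear vanishes.

Family (b) reduces to (a) when $\Delta\psi$ is constant or $\varphi,\chi$ are dependent. Otherwise, and also for family (d), the condition forces $Q(\varphi,\varphi)=Q(\varphi,\chi)=0$. So $Q(\varphi,\cdot)$ vanishes on all solutions, which means $\kappa=0$ and $\dot\varphi=0$. In (b), $K$ then has rank at most one, $\dot K+K^2=0$, and $\nabla K$ is symmetric. The Gauss, Ricci and Codazzi equations show that $g$ is flat. In (d), $\chi$ is affine in $t$, and the distance $r$ from the axis obeys $\dot r^2=\mu r^{1-m}$. This is the second field in (\ref{vac}).

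For family (c), put $J(z)=Q(\varphi,\varphi)$. The condition reads $\partial_zJ/n+J\,w\cdot\hat r=0$ for an open set of $\hat r$. Thus $J$ is constant and $Jw=0$. If $J=0$, then $\dot\varphi/\varphi=\pm\sqrt\kappa$ and the shear vanishes. If $J\neq0$, the spheres are concentric, and
\[
\dot r^2=\frac{4}{n^2}\left(\frac{J}{r^{n-2}}+\kappa r^2\right).
\]
This is the first field in (\ref{vac}), with $\mu=4J/n^2$, and the Corollary follows. For $n=3$ it is $|v|^2=2GM/r+\Lambda r^2/3$. The two line elements of Ref.~\cite{CPP} are the cases $\Lambda=0$ and $M=0$.

\section{Final comments}

We have determined when the line element of the falling elevators solves Einstein's equations, in vacuum or with comoving matter. Newton's law of motion was not assumed. It follows from the field equations, and they admit only four families of Newtonian flows.

For $n=3$, family (d) is absent, and (a)--(c) are the Bianchi I models and the Szekeres-Szafron models with flat slices \cite{Sz,Sf}. For dust this recovers the result of Ref.~\cite{Sop}. We do not claim the individual metrics as new. What is new, to our knowledge, is the completeness of the list for arbitrary pressure when $n=3$, and for any source of the form (\ref{E}), including vacuum, when $n\geq4$. Family (d) shows that the four-dimensional list does not carry over unchanged.

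The Theorem also settles how far the step proposed in Ref.~\cite{CPP} can go within (\ref{g}). The Lense-Thirring metric has this form to first order in the spin \cite{BBSV}. But the antisymmetrized $\nabla K$ is the magnetic part of the Weyl tensor, and it vanishes for every exact solution. The construction therefore cannot give an exact rotating field, even locally. For Kerr-de Sitter this agrees with the perturbative obstruction of Ref.~\cite{DF}. Heuristic routes to the Kerr metric, such as that of Ref.~\cite{Al}, must leave the class (\ref{g}).

Two assumptions were used throughout: the flat slices are synchronized by the falling clocks, and the matter falls with them. The classification with an arbitrary lapse, or with a fluid moving relative to the elevators, is not addressed here.

\end{document}
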